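\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}

\title[Weak solutions to the axisymmetric Euler equations]{An elementary proof of global existence of weak solutions to the axisymmetric Euler equations without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiu, Liu and Niu proved that the axisymmetric Euler equations without swirl have a global weak solution whenever $w_0^\theta/r\in L^1\cap L^p(\R^3)$ for some $p>1$. We give a short, self-contained proof. One explicit angular integral and Young's inequality show that the map from $w^\theta/r$ to the velocity is compact from $L^p$ to $L^2_{\loc}$ for $1<p<3/2$. This fact is used twice, first to construct approximate solutions and then to pass to the limit. The proof needs no Calder\'on--Zygmund theory, no Sobolev embedding, and no previous existence theorem for the Euler or Navier--Stokes equations.
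\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the Cauchy problem for an ideal incompressible fluid filling $\R^3$,
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\p_tu+u\cdot\nabla u+\nabla\Pi=0,\\
&\nabla\cdot u=0,\qquad u|_{t=0}=u_0,
\end{aligned}
\right.
\end{equation}
with velocity $u$, pressure $\Pi$ and vorticity $w=\nabla\times u$.

In the plane the vorticity is transported, and DiPerna and Majda \cite{DM} used this to construct global weak solutions for $w_0\in L^1\cap L^p$, $p>1$. In space, vortex stretching destroys the transport structure, but axisymmetric flows without swirl retain a version of it. For these flows $w=w^\theta(r,z,t)e_\theta$, and the relative vorticity $\xi=w^\theta/r$ is constant along particle paths. Global regularity for smooth data in this class goes back to Ukhovskii and Yudovich \cite{UY}; see also Saint Raymond \cite{SR}.

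Rough data were studied by Chae and Kim \cite{CK}. For initial velocities of finite energy, weak solutions were obtained by Chae and Imanuvilov \cite{CI} when $\xi_0\in L(\log L)^\alpha$, $\alpha>1/2$, and by Jiu, Wu and Yang \cite{JWY} when $\xi_0\in L^1\cap L^p$, $p>1$. Jiu, Liu and Niu \cite{JLN} removed the energy assumption from the last result. Their proof starts from global smooth solutions. It combines kernel estimates for the stream function, second derivative estimates, the Calder\'on--Zygmund inequality and Sobolev embeddings, and then obtains compactness separately near the axis and away from it.

A second proof, by vanishing viscosity, is due to Nobili and Seis \cite{NS}, who also show that the limit is renormalized. They use the Navier--Stokes theory and the Biot--Savart estimates of Gallay and \v Sver\'ak \cite{GS}, together with a Calder\'on--Zygmund inequality for a Muckenhoupt weight. That inequality is also an input to the recent work of Bae, Chen and Kim \cite{BCK} on compactness in the global energy norm.

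The purpose of this paper is to prove the theorem of \cite{JLN} without these tools. The point is that no cancellation in the Biot--Savart law is needed. The integral of $|x-y|^{-2}$ over a circle about the axis can be computed exactly, and it is at most $2\pi$ divided by the distance from $x$ to the circle. We may therefore take absolute values and cut off the kernel sharply. The near part is small by Young's inequality in the plane, and the far part converges pointwise under weak convergence of $\xi$. No derivative of the velocity is estimated, and the axis needs no separate treatment.

Several ingredients are borrowed. The domination of the axisymmetric kernel by the planar one is due to Gallay and \v Sver\'ak \cite[proof of Proposition 2.3]{GS}, who derive it from the asymptotics of an elliptic integral. Lemma \ref{circle} replaces that derivation by the classical integral of the Poisson kernel. The splitting into near and far parts is standard and also appears in \cite{JLN,NS}. The passage from weakly convergent vorticities to strongly convergent velocities follows the pattern of the planar theory \cite{DM,MB}. Our approximate solutions come from the familiar device of freezing the velocity on short time intervals, as in Euler's polygon method.

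We use the following notion of solution. It is that of \cite[Definition 1.1]{JLN}, with the support of the test fields and the sign of the initial term written in the usual way, as in \cite{NS}.

\begin{definition}[{\bf Weak solutions}]\label{weak}
A field $u\in L^\infty(0,T;L^2_{\loc}(\R^3))$ is a weak solution of \eqref{euler} on $[0,T]$ if $\nabla\cdot u=0$ in the sense of distributions and
\begin{equation}\label{weakform}
\int_0^T\!\!\int_{\R^3}\big(u\cdot\p_t\varphi+(u\cdot\nabla\varphi)\cdot u\big)\,dx\,dt+\int_{\R^3}u_0\cdot\varphi(0)\,dx=0
\end{equation}
for every divergence free $\varphi\in C_c^\infty([0,T)\times\R^3;\R^3)$.
\end{definition}

\begin{theorem}\label{main}
Let $w_0=w_0^\theta(r,z)e_\theta$, and assume that $\xi_0=w_0^\theta/r\in L^1\cap L^p(\R^3)$ for some $p>1$. Then the Biot--Savart law defines a divergence free field $u_0\in L^2_{\loc}(\R^3)$ with curl $w_0$, and there is a field
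\[
u\in C([0,\infty);L^2_{\loc}(\R^3)),\qquad u(0)=u_0,
\]
axisymmetric without swirl, which is a weak solution of \eqref{euler} on every interval $[0,T]$. Its vorticity is $r\xi e_\theta$, where $\|\xi(t)\|_{L^q}\le\|\xi_0\|_{L^q}$ for all $t\ge0$ and $1\le q\le\infty$. If $1<p<3/2$, the assumption $\xi_0\in L^1$ can be omitted.
\end{theorem}

Section 2 contains the notation and the calculus identities we need. Section 3 proves the compactness of the Biot--Savart operator. In Section 4 we construct approximate solutions and prove Theorem \ref{main}.

\section{Preliminary}

Since $L^1\cap L^p\subset L^q$ for $1\le q\le p$, we may lower $p$. From now on we fix
\[
1<p<\tfrac32,\qquad\text{so that}\qquad p'=\tfrac p{p-1}>3,
\]
and assume only that $\xi_0\in L^p(\R^3)$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and $B_R$ for the ball $\{|x|<R\}$ in $\R^3$. Constants may depend on $p$. In cylindrical coordinates $(r,\theta,z)$, put
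\[
Jx=e_3\times x=re_\theta .
\]

\begin{definition}[{\bf Axisymmetry}]
A function $\xi$ is axisymmetric if $\xi(Qx)=\xi(x)$ for every orthogonal matrix $Q$ with $Qe_3=e_3$. A vector field $u$ is axisymmetric without swirl if $u(Qx)=Qu(x)$ for every such $Q$.
\end{definition}

Reflections are included among these $Q$, so the second condition says exactly that $u=u_r(r,z)e_r+u_z(r,z)e_z$.

Let $X$ be the closed subspace of axisymmetric functions in $L^p(\R^3)$, and let $\D=X\cap C_c^\infty(\R^3)$. Truncating $\xi\in X$ to $B_n$ and convolving with a nonnegative radial mollifier gives
\begin{equation}\label{density}
\eta_n\in\D,\qquad \|\eta_n-\xi\|_p\to0,\qquad \|\eta_n\|_q\le\|\xi\|_q\quad(1\le q\le\infty).
\end{equation}
The velocity associated with the vorticity $\xi Jx$ is given by the Biot--Savart law
\begin{equation}\label{BS}
\K\xi(x)=\frac1{4\pi}\int_{\R^3}\frac{Jy\times(x-y)}{|x-y|^3}\,\xi(y)\,dy .
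\end{equation}
For $\xi\in\D$ this equals $G*\nabla\times(\xi Jx)$, where $G=1/(4\pi|x|)$. We recall that
\begin{equation}\label{helm}
G*(\nabla\times\nabla\times F)=F+\nabla G*(\nabla\cdot F),\qquad F\in C_c^\infty(\R^3;\R^3).
\end{equation}

\begin{lemma}\label{calculus}
Let $\xi\in\D$ and $w=\xi Jx$. Then $u=\K\xi$ is smooth and bounded, and
\begin{equation}\label{divcurl}
\nabla\cdot u=0,\qquad\nabla\times u=\xi Jx,\qquad u\text{ is axisymmetric without swirl}.
\end{equation}
If $v$ is smooth, divergence free and axisymmetric without swirl, then
\begin{equation}\label{lie}
\nabla\times(v\times w)=-(v\cdot\nabla\xi)\,Jx .
\end{equation}
\end{lemma}

\begin{proof}
The field $u=G*\nabla\times w$ is smooth, bounded and divergence free. Since $\nabla\cdot w=\p_\theta\xi=0$, \eqref{helm} gives $\nabla\times u=w$. For $Q$ as above we have $JQy\times Q(x-y)=Q(Jy\times(x-y))$, so substituting $Qy$ for $y$ in \eqref{BS} gives $u(Qx)=Qu(x)$.

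Differentiating $v(e^{\theta J}x)=e^{\theta J}v(x)$ at $\theta=0$ gives $Jx\cdot\nabla v=Jv$. Hence
\[
\nabla\times(v\times w)=w\cdot\nabla v-v\cdot\nabla w=\xi Jv-(v\cdot\nabla\xi)Jx-\xi Jv.\qedhere
\]
\end{proof}

\section{A priori estimates of velocity fields}

Let $x$ and $y$ have cylindrical coordinates $(r,\theta,z)$ and $(\rho,\vartheta,\zeta)$. Write $\tilde x=(r,z)$ and $\tilde y=(\rho,\zeta)$, so that $|\tilde x-\tilde y|\le|x-y|$ and $dy=\rho\,d\vartheta\,d\tilde y$.

\begin{lemma}\label{circle}
If $\tilde x\ne\tilde y$, then
\[
\int_0^{2\pi}\frac{\rho\,d\vartheta}{|x-y|^2}
=\frac{2\pi\rho}{|\tilde x-\tilde y|\,\sqrt{(r+\rho)^2+(z-\zeta)^2}}
\le\frac{2\pi}{|\tilde x-\tilde y|}.
\]
\end{lemma}

\begin{proof}
We have $|x-y|^2=a-b\cos(\vartheta-\theta)$, where $a\pm b=(r\pm\rho)^2+(z-\zeta)^2$. Now use $\int_0^{2\pi}(a-b\cos\vartheta)^{-1}d\vartheta=2\pi/\sqrt{a^2-b^2}$.
\end{proof}

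\begin{proposition}[{\bf Compactness}]\label{compact}
For $\xi\in X$, the integral \eqref{BS} converges absolutely for almost every $x$, the field $u=\K\xi$ satisfies \eqref{divcurl} in the sense of distributions, and
\begin{equation}\label{bound}
\|\K\xi\|_{L^2(B_R)}\le C_R\|\xi\|_p\qquad(R>0).
\end{equation}
If $\xi_n\in X$ and $\xi_n\rightharpoonup\xi$ weakly in $L^p(\R^3)$, then $\K\xi_n\to\K\xi$ strongly in $L^2_{\loc}(\R^3)$.
\end{proposition}

\begin{proof}
The kernel in \eqref{BS} has modulus at most $\rho/(4\pi|x-y|^2)$. Let $x\in B_R$ and $0<\delta\le1$. Write $\K=N_\delta+F_\delta$, where the two terms are the integrals over $|x-y|<\delta$ and $|x-y|\ge\delta$.

{\bf Step 1: the near part.} If $|x-y|<\delta$, then $|\tilde x-\tilde y|<\delta$ and $\rho<R+1$. Define on $\R^2$
\[
k_\delta(\tilde y)=|\tilde y|^{-1}\mathbf 1_{\{|\tilde y|<\delta\}},\qquad
g(\tilde y)=\rho\,|\xi(\tilde y)|\,\mathbf 1_{\{0<\rho<R+1\}} .
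\]
Integrating first in $\vartheta$ and using Lemma \ref{circle}, we get
\begin{equation}\label{near}
|N_\delta\xi(x)|\le\tfrac12\,(k_\delta*g)(\tilde x).
\end{equation}
Since $\rho^p\le(R+1)^{p-1}\rho$ where $g\neq0$, we have $\|g\|_{L^p(\R^2)}\le C_R\|\xi\|_p$. Let $\frac1s=\frac32-\frac1p$. Then $1<s<2$ and $\|k_\delta\|_{L^s(\R^2)}=C\delta^{2/s-1}=C\delta^{2/p'}$. As $r<R$ on $B_R$, Young's inequality gives
\begin{equation}\label{small}
\|N_\delta\xi\|_{L^2(B_R)}\le C_R\|k_\delta*g\|_{L^2(\R^2)}\le C_R\,\delta^{2/p'}\|\xi\|_p .
\end{equation}

{\bf Step 2: the far part.} If $|x-y|\ge\delta$, then $\rho\le1+|y|\le C_{R,\delta}|x-y|$. So the kernel of $F_\delta$ is bounded by $C_{R,\delta}(1+|y|)^{-1}$, which lies in $L^{p'}(\R^3)$ because $p'>3$. Thus, for each $x\in B_R$, the map $\xi\mapsto F_\delta\xi(x)$ is linear and
\begin{equation}\label{far}
|F_\delta\xi(x)|\le C_{R,\delta}\|\xi\|_p .
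\end{equation}

{\bf Step 3: conclusion.} Both steps estimated the modulus of the integrand. With $\delta=1$ they give absolute convergence and \eqref{bound}, and then \eqref{divcurl} extends from $\D$ to $X$ by density. For the last assertion we may assume $\xi=0$. Then $M=\sup_n\|\xi_n\|_p$ is finite, and by \eqref{far}, $F_\delta\xi_n\to0$ pointwise and boundedly on $B_R$. Dominated convergence and \eqref{small} yield
\[
\limsup_{n\to\infty}\|\K\xi_n\|_{L^2(B_R)}\le C_RM\delta^{2/p'}.
\]
Let $\delta\to0$.
\end{proof}

\begin{remark}
The key estimate of \cite{JLN} bounds $\K\xi$ in $L^{2q/(2-q)}_{\loc}$ by $\|\xi\|_1+\|\xi\|_q$, for $1<q<2$. We do not need it, but it follows from the same splitting with $\delta=1$. Apply the planar Hardy--Littlewood--Sobolev inequality to \eqref{near}, and note that $|F_1\xi|\le C_R\|\xi\|_1$ on $B_R$.
\end{remark}

\section{Global existence of weak solutions}

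We first solve the equations for smooth data, up to a small force.

\begin{proposition}[{\bf Approximate solutions}]\label{approx}
Let $\eta\in\D$ and $R,\epsilon>0$. There is a map $\xi:[0,\infty)\to\D$, with $\xi(0)=\eta$ and $\|\xi(t)\|_q=\|\eta\|_q$ for all $t\ge0$ and $1\le q\le\infty$, such that $u=\K\xi$ is continuous, piecewise smooth in time, and satisfies
\begin{equation}\label{forced}
\p_tu+u\cdot\nabla u+\nabla\Pi=f,\qquad \sup_{t\ge0}\|f(t)\|_{L^1(B_R)}\le\epsilon ,
\end{equation}
for some $\Pi$ and $f$.
\end{proposition}

\begin{proof}
Fix $h>0$ and let $t_h=h\lfloor t/h\rfloor$. On the successive intervals $[kh,(k+1)h]$ we solve the linear problem
\begin{equation}\label{transport}
\p_t\xi+v\cdot\nabla\xi=0,\qquad v(t)=\K\xi(t_h),\qquad \xi(0)=\eta .
\end{equation}
If $\xi(kh)\in\D$, then by Lemma \ref{calculus} the field $\K\xi(kh)$ has a global smooth flow that preserves volume and commutes with the matrices $Q$. Transport by this flow preserves $\D$ and every $L^q$ norm. So $\xi$ is defined for all $t\ge0$, and on each interval it is smooth with compact support.

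Let $w=\xi Jx$ and $u=\K\xi$. By \eqref{lie}, $\p_tw=\nabla\times(v\times w)$. By \eqref{helm},
\[
\p_tu=G*\nabla\times\p_tw=v\times w+\nabla G*\big(\nabla\cdot(v\times w)\big).
\]
Since $u\cdot\nabla u=\frac12\nabla|u|^2-u\times w$, the equation in \eqref{forced} holds with $f=(v-u)\times w$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{error}
\|f(t)\|_{L^1(B_R)}\le R\,\|\eta\|_2\,\big\|\K\big(\xi(t)-\xi(t_h)\big)\big\|_{L^2(B_R)} .
\end{equation}
For $\phi\in C_c^\infty(B_L)$, \eqref{transport} and \eqref{bound} give
\[
\Big|\int\big(\xi(t)-\xi(t_h)\big)\phi\,dx\Big|
=\Big|\int_{t_h}^t\!\int\xi\,v\cdot\nabla\phi\,dx\,d\tau\Big|
\le h\,C_L\|\eta\|_2\|\eta\|_p\|\nabla\phi\|_\infty .
\]
Also $\|\xi(t)-\xi(t_h)\|_p\le2\|\eta\|_p$. Therefore $\xi(t)-\xi(t_h)\rightharpoonup0$ in $L^p$ along any sequence of pairs $(h,t)$ with $h\to0$. By Proposition \ref{compact}, the right side of \eqref{error} tends to zero as $h\to0$, uniformly in $t$. It remains to take $h$ small.
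\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By Proposition \ref{compact}, $u_0=\K\xi_0$ has the stated properties. Choose $\eta_n\to\xi_0$ as in \eqref{density}. Let $\xi_n,u_n,f_n$ be given by Proposition \ref{approx} with $\eta=\eta_n$, $R=n$ and $\epsilon=1/n$. For all $t\ge 0$, $R>0$ and $1\le q\le\infty$,
\begin{equation}\label{uniform}
\|\xi_n(t)\|_q\le\|\xi_0\|_q,\qquad\|u_n(t)\|_{L^2(B_R)}\le C_R\|\xi_0\|_p .
\end{equation}

For $\phi\in C_c^\infty(B_R;\R^3)$ put $\psi=\nabla\times\phi$ and
\[
\ell_\phi(\xi)=\int\xi\,Jx\cdot\phi\,dx=\int\K\xi\cdot\psi\,dx\qquad(\xi\in X).
\]
Since $\psi$ is divergence free, \eqref{forced} gives
\[
\frac d{dt}\,\ell_\phi(\xi_n(t))=\int\big((u_n\cdot\nabla\psi)\cdot u_n+f_n\cdot\psi\big)\,dx .
\]
By \eqref{uniform}, the functions $\ell_\phi(\xi_n(\cdot))$ with $n\ge R$ are uniformly bounded and uniformly Lipschitz on $[0,\infty)$.

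Since $Jx\ne0$ almost everywhere, a countable family of the functionals $\ell_\phi$ separates the points of $X$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we pass to a subsequence along which $\ell_\phi(\xi_n(t))$ converges to a continuous function of $t\ge0$, for every $\ell_\phi$ in this family. For each $t$, the bounded sequence $\xi_n(t)$ in the reflexive space $X$ then has exactly one weak limit point $\xi(t)$. Hence
\[
\xi_n(t)\rightharpoonup\xi(t)\quad\text{in }L^p(\R^3)\quad\text{for every }t\ge0 .
\]
The bounds on $\|\xi(t)\|_q$ follow from \eqref{uniform} by lower semicontinuity, and $\xi(0)=\xi_0$. If $t_j\to t$, the continuity of the functions $\ell_\phi(\xi(\cdot))$ shows in the same way that $\xi(t_j)\rightharpoonup\xi(t)$.

Set $u=\K\xi$. By Proposition \ref{compact}, $u$ satisfies \eqref{divcurl}, belongs to $C([0,\infty);L^2_{\loc})$, and $u_n(t)\to u(t)$ in $L^2_{\loc}$ for every $t\ge0$. By \eqref{uniform} and dominated convergence in time,
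\[
u_n\to u\quad\text{in }L^2((0,T)\times B_R)\quad\text{for all }T,R>0 .
\]
Finally, for $\varphi$ as in Definition \ref{weak}, \eqref{forced} gives
\[
\int_0^T\!\!\int\big(u_n\cdot\p_t\varphi+(u_n\cdot\nabla\varphi)\cdot u_n+f_n\cdot\varphi\big)\,dx\,dt+\int u_n(0)\cdot\varphi(0)\,dx=0 .
\]
The term containing $f_n$ is $O(1/n)$, so letting $n\to\infty$ proves \eqref{weakform}.
\end{proof}

\begin{remark}
Proposition \ref{approx} serves only to make the proof independent of the regularity theory. One may instead take the global smooth solutions of \cite{UY,SR} as approximations, as is done in \cite{JLN}, and then $f_n=0$. With that input, the argument reduces to Section 3 and the proof just given.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCK} G.-C. Bae, H. Chen and C. Kim, \emph{Rough axisymmetric Euler dynamics: global energy compactness and kinetic passage across regularity breakdown}, arXiv:2610.06385 (2026).

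\bibitem{CI} D. Chae and O. Yu. Imanuvilov, \emph{Existence of axisymmetric weak solutions of the 3-D Euler equations for near-vortex-sheet initial data}, Electron. J. Differential Equations 1998, No. 26, 1--17.

\bibitem{CK} D. Chae and N. Kim, \emph{Axisymmetric weak solutions of the 3-D Euler equations for incompressible fluid flows}, Nonlinear Anal. 29 (1997), 1393--1404.

\bibitem{DM} R. J. DiPerna and A. J. Majda, \emph{Concentrations in regularizations for 2-D incompressible flow}, Comm. Pure Appl. Math. 40 (1987), 301--345.

\bibitem{GS} Th. Gallay and V. \v Sver\'ak, \emph{Remarks on the Cauchy problem for the axisymmetric Navier--Stokes equations}, Confluentes Math. 7 (2015), 67--92; arXiv:1510.01036.

\bibitem{JLN} Q. Jiu, J. Liu and D. Niu, \emph{Global existence of weak solutions to the 3D incompressible axisymmetric Euler equations without swirl}, arXiv:1605.06740 (2016); published version in J. Nonlinear Sci. 31 (2021). We refer to the 2016 preprint.

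\bibitem{JWY} Q. Jiu, J. Wu and W. Yang, \emph{Viscous approximation and weak solutions of the 3D axisymmetric Euler equations}, Math. Methods Appl. Sci. 38 (2015), 548--558.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{NS} C. Nobili and C. Seis, \emph{Renormalization and energy conservation for axisymmetric fluid flows}, Math. Ann. 382 (2022), 1--36; arXiv:1906.07400.

\bibitem{SR} X. Saint Raymond, \emph{Remarks on axisymmetric solutions of the incompressible Euler system}, Comm. Partial Differential Equations 19 (1994), 321--334.

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, \emph{Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. 32 (1968), 52--61.

\end{thebibliography}

\end{document}
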